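\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[A short proof for the equivariant Faddeev model]{A short proof of sharp global regularity for the $2+1$-dimensional equivariant Faddeev model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives an elementary proof of the theorem of Geba, Nakanishi, and Zhang on global existence and scattering for the $2+1$-dimensional equivariant Faddeev model with small data in critical Besov spaces. After a known change of unknown, the argument needs one fixed-time product estimate and one radial Strichartz estimate, both of which are proved here.
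\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical background and previous results}
Faddeev \cite{F76} proposed to describe particles as topological solitons of a field ${\bf n}$ with values in $\mathbb{S}^2$. On the Minkowski spacetime $\R^{2+1}$, the action of his model is
\begin{equation}\label{action}
\int_{\R^{2+1}}\frac12\,\p_\mu{\bf n}\cdot\p^\mu{\bf n}+\frac14\,(\p_\mu{\bf n}\wedge\p_\nu{\bf n})\cdot(\p^\mu{\bf n}\wedge\p^\nu{\bf n})\,dx\,dt.
\end{equation}
The quadratic part is the wave map action. The quartic part, of the same type as in the Skyrme model, makes the field equations quasilinear.

Lei-Lin-Zhou \cite{LLZ} constructed global solutions for smooth, compactly supported data which are small in $H^{11}$. Under equivariance, Geba-Nakanishi-Zhang \cite{GNZ} reached the critical regularity and proved scattering, building on the work of Geba-Nakanishi-Rajeev \cite{GNR} for the Skyrme model.

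A separate line of research concerns large data. Li \cite{Li} found a change of unknown which removes all derivatives from the nonlinearity of the equivariant Skyrme equation. Creek \cite{C} adapted it to the Faddeev model and obtained global regularity in $H^s$ for $s\geq4$, which Geba-Grillakis \cite{GG} improved to $s>3$. Recently, Jeong \cite{J} used Li's transformation to prove global well-posedness and soliton resolution for the Skyrme model in a nonlinear energy space, with persistence of Sobolev regularity above the critical index.

\subsection{Motivation and formulation of the problem}
In polar coordinates, an equivariant map has the form ${\bf n}(t,r,\omega)=(u(t,r),\omega)$. Put $u=rv$ and regard $v$ as a radial function on $\R^{4+1}$. The Euler-Lagrange equation of \eqref{action} then reads
\begin{equation}\label{eq}
\Box v=N(v):=h_1\,v^3v_r+h_2\,v^3+h_3\,v^5+h_4\,v(v_t^2-v_r^2),
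\end{equation}
where $\Box=-\p_t^2+\p_r^2+\frac3r\p_r$ and, with $\Phi=1+r^{-2}\sin^2u$,
\begin{equation}\label{h}
\begin{aligned}
h_1&=\frac{2\sin u\,(\sin u-u\cos u)}{u^3\,\Phi}, &\qquad h_2&=\frac{\sin2u-2u}{2u^3\,\Phi},\\
h_3&=\frac{\sin u\,(\sin u-u\cos u)}{u^4\,\Phi}, & h_4&=\frac{\sin2u}{2u\,\Phi}.
\end{aligned}
\end{equation}

In \cite{GNZ}, the four terms of $N(v)$ are estimated separately. The last one is handled through its null structure, by means of Tataru's spaces \cite{T}, their bilinear theory, and a weighted trilinear inequality in those spaces. Our purpose is to show that the transformation from the large data theory also works at the critical regularity, where it makes all of these tools unnecessary.

\subsection{Main result}
We prove the main theorem of \cite{GNZ}, in the following form.

\begin{thm}\label{main}
There is a $\delta>0$ with the following property. Suppose that the data $(v(0),v_t(0))$ are radial, decay as $r\to\infty$, and obey
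\begin{equation}
\|\p v(0)\|_{\dot B^1_{2,1}\cap\dot B^0_{2,1}(\R^4)}\leq\delta.
\end{equation}
Then \eqref{eq} has a global solution with these data such that
\begin{equation}\label{reg}
\p v\in C\big(\R;\dot B^1_{2,1}\cap\dot B^0_{2,1}(\R^4)\big)\cap L^2\big(\R;\dot B^{1/6}_{6,1}\cap\dot B^{-5/6}_{6,1}(\R^4)\big).
\end{equation}
It is unique even among all solutions with $\p v\in C(\R;\dot B^1_{2,1}\cap\dot B^0_{2,1}(\R^4))$. Furthermore, there are free waves $v_\pm$ for which
\begin{equation}\label{scat}
\lim_{t\to\pm\infty}\|\p(v-v_\pm)(t)\|_{\dot B^1_{2,1}\cap\dot B^0_{2,1}(\R^4)}=0.
\end{equation}
\end{thm}

\begin{rem}
Solutions are radial, equations hold in the sense of distributions, and $\p=(\p_t,\nabla)$. Vectors are measured in the Euclidean norm. As in \cite{GNZ}, an element of a homogeneous Besov space is the sum of its Littlewood-Paley pieces $f_\la$, $\la\in2^\Z$, which are defined by smooth radial multipliers supported in $\{\la/2<|\xi|<2\la\}$. Throughout, $(p,s)$ is either $(2,1)$ or $(6,1/6)$, and we abbreviate the two spaces in \eqref{reg} by
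\begin{equation}
B_p=\dot B^s_{p,1}\cap\dot B^{s-1}_{p,1}(\R^4),\qquad \|f\|_{B_p}=\sum_\la\la^{s-1}(1+\la)\|f_\la\|_{L^p}.
\end{equation}
\end{rem}

\subsection{Method of proof}
The data space $D$ is the Banach space of radial pairs $(\varphi,\psi)\in L^4\times L^2$ with finite norm $\|(\varphi,\psi)\|_D=\|(\psi,\nabla\varphi)\|_{B_2}$. Bernstein's inequality gives
\begin{equation}\label{emb}
\|\varphi\|_{L^4\cap L^\infty}+\|(\psi,\nabla\varphi)\|_{H^1\cap L^4}\lesssim\|(\varphi,\psi)\|_D.
\end{equation}
The data in Theorem \ref{main} lie in $D$, because their Littlewood-Paley series converge there and the decay assumption excludes an added polynomial.

We write $f[t]=(f(t),f_t(t))$ and let $\cC$ be the set of functions with $f[\,\cdot\,]\in C(\R;D)$. If $v$ is radial, $v[0]\in D$, and $\p v\in C(\R;B_2)$, then $v\in\cC$, since $v(t)=v(0)+\int_0^tv_t\,d\tau$. Our solution space is the Banach space appearing in the statement of the theorem,
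\begin{equation}
X=\big\{f\in\cC:\ \|f\|_X:=\|\p f\|_{L^\infty B_2}+\|\p f\|_{L^2B_6}<\infty\big\}.
\end{equation}

Define
\begin{equation}\label{PF}
\begin{gathered}
a(r,y)=\Big(1+\frac{\sin^2(ry)}{r^2}\Big)^{1/2},\\
P(v)=\int_0^v(a-1)\,dy,\qquad F(v)=\int_0^v(a^{-3}-a)\,dy.
\end{gathered}
\end{equation}
We will check that \eqref{eq} is equivalent to
\begin{equation}\label{nf}
\Box\big(v+P(v)\big)=F(v).
\end{equation}
Both $P(v)$ and $F(v)$ are power series in the monomials $r^{2k}v^n$ with $n\geq2k+3$. In Section 2, we prove one fixed-time estimate for such monomials. It controls the transformed data, the correction $P(v)$, and the forcing term $F(v)$ at once. In Section 3, we use it to solve \eqref{nf} for $v$ by a contraction in $X$. The map $v\mapsto v+P(v)$ never has to be inverted.

\begin{rem}
The unknown $v+P(v)$ and the equation \eqref{nf} are due to Creek \cite{C}, following Li \cite{Li}; see also \cite[Section 2.2]{GG}. The idea of removing a null form in this way goes back to Nirenberg's example in \cite{K}, and we treat $P(v)$ as a normal form correction in the sense of Shatah \cite{Sh}. Jeong \cite{J} runs a Strichartz contraction for the transformed Skyrme equation at the energy level. Expanding in power series and absorbing powers of $r$ by a radial Sobolev inequality are devices from \cite{GNR,GNZ}. What we add is Proposition \ref{multi} and the observation that, combined with \eqref{nf}, it yields the whole critical theorem. No result of these papers is assumed below.
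\end{rem}

\section{The analysis for the derivative-free nonlinearities}

\subsection{Dyadic estimates}
Let $f\in\cC$. At each fixed time, we set
\begin{equation}
f^*_\la=|f_\la|+\la^{-1}|\p_tf_\la|,\qquad M(f)=\sum_\la\|f^*_\la\|_{L^8\cap L^\infty}.
\end{equation}
Bernstein's inequality gives $\|f^*_\la\|_{L^m}\lesssim\la^{4/p-4/m}\|f^*_\la\|_{L^p}$ for $m\in\{8,\infty\}$. The exponents are $3/2$ and $2$ if $p=2$, and $1/6$ and $2/3$ if $p=6$, so they always lie in $[s,s+1]$. Hence
\begin{equation}\label{M}
M(f)\lesssim\sum_\la\la^s(1+\la)\|f^*_\la\|_{L^p}\simeq\|\p f\|_{B_p},\qquad p=2,6.
\end{equation}

For radial $g\in H^1(\R^4)$, the Cauchy-Schwarz inequality shows that
\[
|g(r)|\leq\int_r^\infty|g'(\rho)|\,d\rho\lesssim r^{-1}\|\nabla g\|_{L^2}.
\]
Applying this to $f_\la$ and $\p_tf_\la$, we find $\|rf^*_\la\|_{L^\infty}\lesssim\la\|f^*_\la\|_{L^2}$. Together with \eqref{M}, this gives
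\begin{equation}\label{rad}
\sum_\la\|(1+r)f^*_\la\|_{L^\infty}\lesssim\|\p f\|_{B_2}.
\end{equation}

Lastly, define $q$ by $1/q=1/p+1/4$, so that $\|g_\mu\|_{L^p}\lesssim\min\{\|g\|_{L^p},\mu\|g\|_{L^q}\}$ for every $g$. If the Fourier transform of $g$ is supported in $\{|\xi|\leq R\}$, it follows from $s>0$ that
\begin{equation}\label{ball}
\|g\|_{B_p}\lesssim\sum_{\mu\leq2R}\mu^s\,\|g\|_{L^p\cap L^q}\lesssim R^s\,\|g\|_{L^p\cap L^q}.
\end{equation}

\subsection{A multilinear Besov estimate}

\begin{prop}\label{multi}
Let $k\geq0$ and $n\geq2k+3$ be integers, let $f_1,\dots,f_n\in\cC$, and put $\Pi=r^{2k}f_1\cdots f_n$. Then $\Pi\in\cC$ and, at every time and for $p=2,6$,
\begin{equation}\label{fixed}
\|\Pi\|_{B_p}+\|\p\Pi\|_{B_p}\leq C^n\sum_{\rm cyc}\|\p f_1\|_{B_p}\,M(f_2)\,M(f_3)\prod_{j\geq4}\|\p f_j\|_{B_2},
\end{equation}
where the sum runs over the cyclic permutations of $f_1,\dots,f_n$. In particular,
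\begin{equation}\label{spacetime}
\|\Pi\|_X+\|\Pi\|_{L^1B_2}\leq C^n\prod_{j=1}^n\|f_j\|_X.
\end{equation}
The constants $C$ do not depend on $n$ or $k$.
\end{prop}

\begin{proof}
Decompose every factor dyadically. The series for $f_j$ converges uniformly with the weight $1+r$, by \eqref{rad}, and the one for $\p_tf_j$ converges in $L^2$. So it is enough to estimate each term
\[
g=r^{2k}f_{1,\la_1}\cdots f_{n,\la_n}
\]
and to sum the results. After a cyclic permutation, $\la:=\la_1$ is the largest frequency. Since $r^{2k}=|x|^{2k}$ is a polynomial, the spatial Fourier transforms of $g$ and $g_t$ are supported in $\{|\xi|\leq2n\la\}$. By the Leibniz rule and $2k\leq n-3$,
\[
|g|+\la^{-1}|g_t|\leq f^*_{1,\la_1}\,f^*_{2,\la_2}\,f^*_{3,\la_3}\prod_{j\geq4}(1+r)f^*_{j,\la_j}.
\]
We apply \eqref{ball} to $g$, $g_t$, and $\nabla g$, using Bernstein's inequality for the last of these. H\"older's inequality, with $1/q=1/p+1/8+1/8$, then yields
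\[
\begin{aligned}
\|g\|_{B_p}+\|\p g\|_{B_p}
&\lesssim n^2\la^s(1+\la)\,\big\||g|+\la^{-1}|g_t|\big\|_{L^p\cap L^q}\\
&\lesssim n^2\la_1^s(1+\la_1)\|f^*_{1,\la_1}\|_{L^p}\prod_{j=2,3}\|f^*_{j,\la_j}\|_{L^8\cap L^\infty}\prod_{j\geq4}\|(1+r)f^*_{j,\la_j}\|_{L^\infty}.
\end{aligned}
\]
Summing over $\la_1,\dots,\la_n$ by means of \eqref{M} and \eqref{rad} proves \eqref{fixed}.

For $p=2$, \eqref{fixed} and \eqref{M} show that $(f_1[t],\dots,f_n[t])\mapsto\Pi[t]$ is a bounded multilinear map from $D^n$ to $D$. Thus $\Pi\in\cC$. Finally, \eqref{M} gives $\|M(f)\|_{L^2_t\cap L^\infty_t}\lesssim\|f\|_X$. To obtain \eqref{spacetime}, we place the two factors $M$ in $L^\infty_t$ when estimating $\|\Pi\|_X$, and in $L^2_t$ when estimating $\|\Pi\|_{L^1B_2}$.
\end{proof}

\subsection{Estimating $P$ and $F$}

\begin{prop}\label{nonlin}
Let $G$ be either $P$ or $F$. If $\ep$ is small enough and $\|v\|_X,\|\tilde v\|_X\leq\ep$, then $G(v)\in X\cap L^1B_2$ and
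\begin{gather}
\|G(v)-G(\tilde v)\|_X+\|G(v)-G(\tilde v)\|_{L^1B_2}\lesssim\ep^2\,\|v-\tilde v\|_X,\label{lip}\\
\|\p G(v)(t)\|_{B_2}\lesssim\ep^2\,M(v)(t),\qquad t\in\R.\label{decay}
\end{gather}
\end{prop}

\begin{proof}
Both $P(v)$ and $F(v)$ are linear combinations of the two integrals
\[
\int_0^v(a^{2\alpha}-1)\,dy=v\int_0^1\bigg[\Big(1+v^2\,\frac{\sin^2(\theta u)}{u^2}\Big)^{\alpha}-1\bigg]d\theta,\qquad\alpha=\frac12,\,-\frac32,
\]
where $u=rv$. Consider the right-hand side as a function of independent complex variables $v$ and $u$. It is holomorphic near the bidisc $|v|,|u|\leq1/2$, on which $|v\sin(\theta u)/u|\leq\sinh(1/2)<1$. It is also even in $u$ and divisible by $v^3$. Cauchy's estimates therefore give
\[
G(v)=\sum_{n\geq3}\ \sum_{0\leq2k\leq n-3}c_{n,k}\,r^{2k}v^n,\qquad|c_{n,k}|\lesssim2^n,
\]
whenever $(1+r)|v|<1/2$. By \eqref{rad}, this condition holds if $\ep$ is small, and by \eqref{spacetime} the series converges absolutely in $X\cap L^1B_2$.

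Now write $v^n-\tilde v^n=\sum_{i=0}^{n-1}(v-\tilde v)v^i\tilde v^{n-1-i}$ and apply \eqref{spacetime}. Since $\sum_{n\geq3}n^2(2C)^n\ep^{n-1}\lesssim\ep^2$, we obtain \eqref{lip}. The same summation proves \eqref{decay}: in \eqref{fixed} with $p=2$, keep one factor $M(v)$ and bound each of the others by a multiple of $\ep$.
\end{proof}

\section{Eliminating the null-form nonlinearity}

It remains to prove the linear estimate in $X$, to verify that \eqref{eq} and \eqref{nf} are equivalent, and to combine these facts with Proposition \ref{nonlin}.

\subsection{The linear estimate in the solution space}
Let $S(\varphi,\psi)$ be the free wave with data $(\varphi,\psi)$, and put $U(t)(\varphi,\psi)=S(\varphi,\psi)[t]$. The energy of each dyadic piece is conserved, so $U(t)$ is a group of isometries of $D$. It is strongly continuous, by dominated convergence. We denote by $\Box^{-1}H$ the solution of $\Box f=H$ with zero data, that is,
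\begin{equation}\label{duh}
(\Box^{-1}H)[t]=-\int_0^tU(t-\tau)(0,H(\tau))\,d\tau.
\end{equation}

The next proposition follows from the endpoint Strichartz estimate of Keel-Tao \cite{KT}. For radial functions it is much easier, and we give a proof in the spirit of Sterbenz \cite{St}.

\begin{prop}\label{lin}
For $(\varphi,\psi)\in D$ and radial $H\in L^1B_2$,
\begin{equation}
\|S(\varphi,\psi)\|_X\lesssim\|(\varphi,\psi)\|_D,\qquad\|\Box^{-1}H\|_X\lesssim\|H\|_{L^1B_2}.
\end{equation}
\end{prop}

\begin{proof}
The second bound follows from the first, by \eqref{duh} and Minkowski's inequality. In the first, only the $L^2B_6$ norm needs attention. By Bernstein's inequality and summation in $\la$, it suffices to show that
\[
\|e^{\pm it|\nabla|}g\|_{L^2L^6}\lesssim\la^{5/6}\|g\|_{L^2}
\]
for radial $g$ with Fourier support in $\{\la/2\leq|\xi|\leq2\la\}$. By scaling, we may take $\la=1$. Then
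\[
\phi(t,r):=e^{\pm it|\nabla|}g=c\int_{1/2}^2e^{\pm it\rho}K(r\rho)\,\hat g(\rho)\,\rho^3\,d\rho,\qquad K(z)=\frac{J_1(z)}{z}.
\]
The classical bounds for Bessel functions give $|K(z)|+|K'(z)|\lesssim(1+z)^{-3/2}$. Hence, by Plancherel's theorem in $t$,
\[
\int_\R\big(|\phi|^2+|\phi_r|^2\big)(t,r)\,dt\lesssim(1+r)^{-3}\|g\|_{L^2}^2.
\]
On the other hand, the embedding $H^1(0,\infty)\subset L^6(0,\infty)$, applied to $(1+r)^{1/2}\phi$, gives
\[
\|\phi(t)\|_{L^6(\R^4)}^2\lesssim\int_0^\infty(1+r)\big(|\phi|^2+|\phi_r|^2\big)(t,r)\,dr.
\]
Integrating in $t$ finishes the proof, since $(1+r)^{-2}$ is integrable on $(0,\infty)$.
\end{proof}

\subsection{The transformed equation}

\begin{prop}\label{equiv}
A function $v\in\cC$ solves \eqref{eq} if and only if it solves \eqref{nf}.
\end{prop}

\begin{proof}
The function $a$ is smooth in $(x,y)\in\R^4\times\R$. With $L=r\p_r-y\p_y$, it satisfies
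\begin{equation}\label{ids}
La=a^{-1}-a,\qquad a_{yy}=a^{-3}+r^2(a^{-3}-a).
\end{equation}
Indeed, $L$ annihilates $ry$, so that $L(a^2)=-2(a^2-1)$. For the second identity, we use $aa_y=\sin(2ry)/(2r)$ and $\sigma:=\sin^2(ry)=r^2(a^2-1)$ to compute
\[
a^3a_{yy}=a^2(aa_y)_y-(aa_y)^2=a^2(1-2\sigma)-(a^2-1)(1-\sigma)=1-r^2(a^4-1).
\]

Below, $a$ and its partial derivatives are evaluated at $y=v$ unless they are integrated in $y$. Then $a^2=\Phi$ and $aa_r=-r^{-3}\sin u\,(\sin u-u\cos u)$, so \eqref{h} gives, term by term,
\[
aN(v)=-2a_rv_r+\frac{a_y-v/a}{r^2}-\frac{va_r}{r}+a_y(v_t^2-v_r^2).
\]
For $w=v+P(v)=\int_0^va\,dy$, the chain rule gives
\[
\Box w=a\,\Box v+2a_rv_r-a_y(v_t^2-v_r^2)+\int_0^v\Big(a_{rr}+\frac3ra_r\Big)dy.
\]
When these are added, the first derivatives of $v$ cancel. As $a_y(r,0)=0$, we are left with
\[
\Box w-a\big(\Box v-N(v)\big)=\frac1{r^2}\int_0^vQ(r,y)\,dy,
\]
where, by \eqref{ids},
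\[
\begin{aligned}
Q&=\p_y\big(a_y-ya^{-1}-yra_r\big)+r^2a_{rr}+3ra_r\\
&=a_{yy}-(1+y\p_y)a^{-1}+r\p_r(La+a)\\
&=a_{yy}+(L-1)a^{-1}\ =\ a_{yy}-a^{-3}\ =\ r^2(a^{-3}-a).
\end{aligned}
\]
Therefore
\begin{equation}\label{key}
\Box w-F(v)=a\big(\Box v-N(v)\big).
\end{equation}

Since $a\geq1$, it only remains to justify the chain rule. By \eqref{emb}, we have $v\in L^\infty_{\rm loc}$, $\p v\in L^4_{\rm loc}$, and $\nabla\p v\in L^2_{\rm loc}$ on $\R^{4+1}$. In particular, $N(v)$, $F(v)$, and $\Delta w$ are in $L^2_{\rm loc}$. If \eqref{eq} holds, then $v_{tt}\in L^2_{\rm loc}$. If \eqref{nf} holds, then $w_{tt}\in L^2_{\rm loc}$, and differentiating $v_t=w_t/a$ again gives $v_{tt}\in L^2_{\rm loc}$. In both cases $v$ is locally in $H^2\cap W^{1,4}\cap L^\infty$, so the computation is valid and \eqref{key} holds in $L^2_{\rm loc}$.
\end{proof}

\subsection{The contraction and the conclusion of the argument}

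\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Let $(\varphi,\psi)\in D$ be the data and define
\begin{equation}
\cT v=S\big((\varphi,\psi)+P(v)[0]\big)-P(v)+\Box^{-1}F(v).
\end{equation}
By Propositions \ref{nonlin} and \ref{lin}, on the ball $\|v\|_X\leq\ep$ we have
\[
\|\cT0\|_X\leq C\delta,\qquad\|\cT v-\cT\tilde v\|_X\leq C\ep^2\|v-\tilde v\|_X.
\]
Fix a small $\ep$, with $C\ep^2\leq1/2$, and take $\delta=\ep/(2C)$. Then $\cT$ is a contraction of this ball into itself. Its fixed point $v$ satisfies \eqref{reg}, \eqref{nf}, and $v[0]=(\varphi,\psi)$. By Proposition \ref{equiv}, it solves \eqref{eq}.

\smallskip
\emph{Scattering.} Let $w=v+P(v)$. Since $F(v)\in L^1B_2$, we can define free waves $v_\pm\in X$ by
\[
v_\pm[0]=w[0]-\int_0^{\pm\infty}U(-\tau)\big(0,F(v)(\tau)\big)\,d\tau,
\]
and \eqref{duh} shows that $\|\p(w-v_\pm)(t)\|_{B_2}\to0$ as $t\to\pm\infty$.

The quantity $M(f)(t)$ is a seminorm of $f[t]$, so \eqref{M} gives
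\[
|M(v_\pm)(t+\tau)-M(v_\pm)(t)|\lesssim\|v_\pm[t+\tau]-v_\pm[t]\|_D=\|v_\pm[\tau]-v_\pm[0]\|_D.
\]
Thus $M(v_\pm)$ is uniformly continuous. By \eqref{M} with $p=6$, it is also in $L^2(\R)$, and so it tends to zero as $|t|\to\infty$. Now \eqref{decay} and \eqref{M} imply, at every time,
\[
\|\p(v-v_\pm)\|_{B_2}\leq\|\p(w-v_\pm)\|_{B_2}+C\ep^2\big(M(v_\pm)+\|\p(v-v_\pm)\|_{B_2}\big).
\]
As $\ep$ is small, the last term can be absorbed on the left, and \eqref{scat} follows.

\smallskip
\emph{Uniqueness.} Let $v,\tilde v\in\cC$ be two solutions of \eqref{eq}, of any size, with the same data, and put $z=\int_{\tilde v}^va\,dy$. Then $z[0]=0$ and
\[
z_t=a(r,v)v_t-a(r,\tilde v)\tilde v_t\in C(\R;L^2),
\]
so $z\in C^1(\R;L^2)$. By Proposition \ref{equiv} and $0\leq a-a^{-3}\leq a$,
\[
|\Box z|=\Big|\int_{\tilde v}^v(a^{-3}-a)\,dy\Big|\leq|z|.
\]
Duhamel's formula and the bound $|\sin(t|\xi|)|/|\xi|\leq|t|$ now give
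\[
\|z(t)\|_{L^2}\leq\int_0^t(t-\tau)\,\|z(\tau)\|_{L^2}\,d\tau,\qquad t\geq0,
\]
and similarly for $t\leq0$. By Gronwall's inequality $z=0$. Since $a\geq1$, we conclude that $v=\tilde v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C}
M.~Creek, \emph{Large-data global well-posedness for the $(1+2)$-dimensional equivariant Faddeev model}, arXiv:1310.4708.

\bibitem{F76}
L.~D. Faddeev, \emph{Some comments on the many-dimensional solitons}, Lett. Math. Phys. \textbf{1} (1976), no.~4, 289--293.

\bibitem{GG}
D.-A. Geba and M.~G. Grillakis, \emph{Large data global regularity for the $2+1$-dimensional equivariant Faddeev model}, arXiv:1709.00331.

\bibitem{GNR}
D.-A. Geba, K.~Nakanishi, and S.~G. Rajeev, \emph{Global well-posedness and scattering for Skyrme wave maps}, Commun. Pure Appl. Anal. \textbf{11} (2012), no.~5, 1923--1933.

\bibitem{GNZ}
D.-A. Geba, K.~Nakanishi, and X.~Zhang, \emph{Sharp global regularity for the $2+1$-dimensional equivariant Faddeev model}, Int. Math. Res. Not. (2015); arXiv:1307.4721.

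\bibitem{J}
U.~Jeong, \emph{Stable soliton resolution for the corotational Skyrme model}, arXiv:2611.05352.

\bibitem{KT}
M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), no.~5, 955--980.

\bibitem{K}
S.~Klainerman, \emph{Global existence for nonlinear wave equations}, Comm. Pure Appl. Math. \textbf{33} (1980), no.~1, 43--101.

\bibitem{LLZ}
Z.~Lei, F.~Lin, and Y.~Zhou, \emph{Global solutions of the evolutionary Faddeev model with small initial data}, Acta Math. Sin. (Engl. Ser.) \textbf{27} (2011), no.~2, 309--328.

\bibitem{Li}
D.~Li, \emph{Global wellposedness of hedgehog solutions for the $(3+1)$ Skyrme model}, Duke Math. J. \textbf{170} (2021); arXiv:1208.4977.

\bibitem{Sh}
J.~Shatah, \emph{Normal forms and quadratic nonlinear Klein-Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), no.~5, 685--696.

\bibitem{St}
J.~Sterbenz, \emph{Angular regularity and Strichartz estimates for the wave equation}, with an appendix by I.~Rodnianski, Int. Math. Res. Not. (2005), no.~4, 187--231.

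\bibitem{T}
D.~Tataru, \emph{Local and global results for wave maps. I}, Comm. Partial Differential Equations \textbf{23} (1998), no.~9-10, 1781--1793.

\end{thebibliography}

\end{document}
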